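\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\dist}{dist}

\title{On Shadowing, Structural Stability of Pseudo-Orbits, and Submersions without Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
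\maketitle

\begin{abstract}
This work concerns the stability of linear systems with the shadowing property when no complemented splitting is available.

The main result states that an invertible operator $T$ on an arbitrary Banach space has the shadowing property if and only if its pseudo-orbits are structurally stable: for every small Lipschitz perturbation, even a time-dependent one, a homeomorphism of the space of sequences, uniformly close to the identity, carries each pseudo-orbit of $T$ to a pseudo-orbit of the perturbed system with exactly the same errors. No separability, cardinality or complementation assumption is made. The proof rests on a submersion theorem without splitting: a small Lipschitz perturbation of a surjective operator is that operator composed with a homeomorphism. This is proved for the orbit operator of every shadowing system, and for every surjection whose kernel is infinite-dimensional and has a biorthogonal system of cardinality equal to its density.
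\end{abstract}

\section{Introduction}

Shadowing and structural stability express in two ways that a dynamical system is insensitive to small errors. For invertible operators in finite dimensions, both amount to hyperbolicity \cite{Hartman,Ombach,Robbin72}. Hyperbolic operators on Banach spaces are still structurally stable \cite{Palis,Pugh}, but there both properties extend to the larger class of generalized hyperbolic operators \cite{BCDMP,BM,CGP}.

The picture has recently become much sharper. Dragičević and Pituk \cite{DP1} proved that $T$ has the shadowing property exactly when $T-\lambda I$ is surjective for all $|\lambda|=1$. Messaoudi, Tofanin Neto, Saavedra and Tsokanos \cite{MNST} showed that strong Lipschitz structural stability implies shadowing. They obtained the converse for pseudo-hyperbolic operators, that is, when these surjections have bounded linear right inverses, and they constructed shadowing operators that are not pseudo-hyperbolic; see also Pituk \cite{Pituk}. Dragičević and Pituk \cite{DP2} then proved that shadowing is equivalent to topological stability on every Banach space, and that it persists under small Lipschitz perturbations.

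The arguments of \cite{DP2} replace the missing linear right inverse by a continuous nonlinear one. This produces a shadowing orbit for each perturbed orbit, but the resulting correspondence need not be one-to-one. The same difficulty is familiar in nonlinear analysis. By the theorem of Graves \cite{Graves}, a small Lipschitz perturbation of a surjective operator is surjective. Without a complemented kernel one can still obtain contractible fibres \cite{Rabier95}, whereas the classical fibration theorems \cite{EE,Rabier97} require a splitting. Two questions arise.

\begin{question}[\cite{MNST}]\label{Q1}
Is every invertible operator with the shadowing property strongly structurally stable?
\end{question}

\begin{question}\label{Q2}
Does the submersion theorem remain true, with homeomorphisms in place of diffeomorphisms, when the kernel is not complemented?
\end{question}

In this work, shadowing is shown to be equivalent, on every Banach space, to a form of structural stability in which entire pseudo-orbits are compared in the uniform topology; see Theorem~\ref{TA}. In particular, the orbits of $T$ and of its perturbation can be matched bijectively and bicontinuously, with matched orbits staying close for all time. Question~\ref{Q1} as originally posed asks for a conjugacy that is continuous in the norm topology, and it is \emph{not} settled here; see Remark~\ref{Rlimit}. Theorem~\ref{TB} answers Question~\ref{Q2} affirmatively for arbitrary source and target spaces, under a mild condition on the kernel.

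The topological part of the proof follows the strategy of Toruńczyk's characterization of Hilbert space \cite{Tor81}, in the fibrewise spirit of Toruńczyk and West \cite{TW}. It is written out in full, because here the fibres may be non-separable and the base may have larger density than the fibres. Lemma~\ref{Lwalk} adapts the sequence-space trick of \cite{Tor74}, and Section~\ref{S5} uses Klee's way of moving closed sets \cite{Klee55}, Bing-type shrinking and the coordinate rotations of \cite{AS,Wong}. The main new step is the general position statement of Lemma~\ref{Lmark}, which works at every density. Its second case uses multiple covers in the manner of Ostrand \cite{Ostrand}.

Section~\ref{S2} fixes the terminology and Section~\ref{S3} states the results. Sections~\ref{S4}, \ref{S5} and~\ref{S6} contain the proofs.

\section{Preliminaries}\label{S2}

Let $\B\ne\{0\}$ be a complex Banach space and $\mathcal{GL}(\B)$ the group of its invertible operators. Write $\mathfrak{Lip}_\delta(\B)$ for the set of maps $\phi:\B\to\B$ with $\|\phi\|_\infty\le\delta$ and $\Lip(\phi)\le\delta$.

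\begin{definition}[Shadowing Property]
An operator $T\in\mathcal{GL}(\B)$ has the \emph{shadowing property} if for each $\e>0$ there is $\delta>0$ such that, whenever $\sup_{n\in\Z}\|x_{n+1}-Tx_n\|\le\delta$, some $x\in\B$ satisfies $\sup_{n\in\Z}\|x_n-T^nx\|\le\e$.
\end{definition}

The \emph{orbit operator} of $T$ is the operator $L_T$ on $\ell^\infty(\Z,\B)$ given by $(L_Tx)_n=x_{n+1}-Tx_n$. Its kernel is the space of bounded orbits.

\begin{theorem}[{\cite[Lemma 10]{BCDMP}, \cite[Theorem 2.2]{DP1}}]\label{Tknown}
For $T\in\mathcal{GL}(\B)$, the shadowing property is equivalent to the surjectivity of $L_T$, and also to the surjectivity of $T-\lambda I$ for all $|\lambda|=1$.
\end{theorem}

The set $\B^\Z$ of all sequences carries the uniform metric $\min\{1,\sup_n\|x_n-x'_n\|\}$.

\begin{definition}[Structural Stability of Pseudo-Orbits]\label{Dstab}
An operator $T\in\mathcal{GL}(\B)$ has \emph{structurally stable pseudo-orbits} if for each $\e>0$ there is $\delta>0$ with the following property. For every sequence $(\phi_n)_{n\in\Z}$ in $\mathfrak{Lip}_\delta(\B)$ there is a homeomorphism $x\mapsto\hat x$ of $\B^\Z$ such that, for all $x$ and $n$,
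\[
\hat x_{n+1}-(T+\phi_n)(\hat x_n)=x_{n+1}-Tx_n
\qquad\text{and}\qquad \|\hat x_n-x_n\|\le\e .
\]
\end{definition}

Thus a single change of variables linearizes the equation $x_{n+1}=Tx_n+\phi_n(x_n)+y_n$ for all forcing terms $(y_n)$ at once.

Now let $E$ and $Y$ be real Banach spaces; complex spaces are regarded as real ones. For a surjective operator $Q:E\to Y$, let $\sur(Q)$ be the supremum of the $c>0$ such that the image of the unit ball contains the ball of radius $c$. Suppose that $K=\ker Q$ is infinite-dimensional, of density $\kappa$. Two conditions will be considered.

\begin{itemize}
\item[(B)] There are $e_i\in K$ and $e_i^*\in K^*$, $i<\kappa$, with $e_i^*(e_j)=\delta_{ij}$.
\item[(C)] There are seminorms $|\cdot|_m\le\|\cdot\|$ on $E$ and sets $N_m\subseteq K$ of cardinality $\kappa$, $m\ge1$, such that $|e-e'|_m\ge1/3$ for distinct $e,e'\in N_m$, and
\[
\Big\|\sum_j w_je_j\Big\|\le2,\qquad \Big|\sum_{j\ne m}w_je_j\Big|_m\le\frac1{100}
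\]
for all finite sums with $e_j\in N_j$ and $w_j\in[0,1]$.
\end{itemize}

Put $H=\ell^2(\kappa)$. Let $J$ be the hedgehog made of $\kappa$ unit intervals (spines) glued at $0$, with its path metric; the \emph{height} of a point is its distance to $0$. A map $p:P\to E$ is an \emph{$H$-bundle} if it becomes the projection $E\times H\to E$ after a homeomorphism of $P$ onto $E\times H$. A family of sets is \emph{discrete} if each point has a neighbourhood meeting at most one member. The following facts will be used.

\begin{itemize}
\item[(F1)] Every infinite-dimensional Banach space of density $\kappa$, as well as $H^\N$ and $J^\N$, is homeomorphic to $H$ \cite[Theorems 5.1 and 6.1]{Tor81}. So is the unit sphere of $H$ \cite{Klee53}.
\item[(F2)] $Q$ has a continuous right inverse $s$ with $\|s(y)\|\le2\|y\|/\sur(Q)$. A quotient map has a continuous right inverse that maps the open ball of any given radius into the open ball of the same radius \cite{BG,Michael}.
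\item[(F3)] The unit sphere of an infinite-dimensional normed space is contractible. A continuous map from a closed subset of a metric space into a contractible open subset of a Banach space extends continuously, with values in that open set \cite{Dug51}.
\item[(F4)] Every open cover of a metrizable space is refined by the unit balls of some compatible metric \cite[IX.9.4]{Dug66}.
\end{itemize}

A \emph{metric on $E$} always means a compatible metric $\rho$ with $\rho(x,x')\ge\|x-x'\|$; such a metric is complete. By (F4), it can be enlarged so that its unit balls refine a given open cover. Positive continuous functions that are required to be locally small enough, or locally large enough, are obtained from partitions of unity without further comment.

\section{Main results}\label{S3}

The first result characterizes shadowing by a stability property, with no restriction on the space or on the eigenspaces.

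\begin{theorem}\label{TA}
Let $\B$ be a Banach space and $T\in\mathcal{GL}(\B)$. The following are equivalent:
\begin{enumerate}
\item $T$ has the shadowing property.
\item $T$ has structurally stable pseudo-orbits.
\end{enumerate}
In that case, one may take $\delta=\sur(L_T)\min\{10^{-5},\e/5\}$ in Definition~\ref{Dstab}.
\end{theorem}

For a bijection $f$ of $\B$, let $d_f(x,x')=\min\{1,\sup_{n\in\Z}\|f^n(x)-f^n(x')\|\}$. This is the metric introduced by Robbin \cite{Robbin71} in his proof of the structural stability theorem.

\begin{corollary}\label{CA}
Let $T\in\mathcal{GL}(\B)$ have the shadowing property. There is a meagre $T$-invariant linear subspace $\mathcal N\subseteq\B$ with the following property. For each $\e>0$ there is $\delta>0$ such that, whenever $g=T+\phi$ with $\phi\in\mathfrak{Lip}_\delta(\B)$, some homeomorphism $h:(\B,d_T)\to(\B,d_g)$ satisfies
\[
\sup_{n\in\Z}\|g^n(h(x))-T^nx\|\le\e\quad(x\in\B),
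\qquad h(Tx)=g(h(x))\quad(x\notin\mathcal N).
\]
\end{corollary}

\begin{remark}\label{Rlimit}
Corollary~\ref{CA} falls short of a full answer to Question~\ref{Q1} in two respects: $h$ is not shown to be norm continuous, and the conjugacy equation is obtained only outside $\mathcal N$. On the other hand, Theorem~\ref{TA} covers time-dependent perturbations and all pseudo-orbits, and it applies to the operators of \cite{MNST} that are not pseudo-hyperbolic.
\end{remark}

Theorem~\ref{TA} will be deduced from the following submersion theorem.

\begin{theorem}\label{TB}
Let $Q:E\to Y$ be a surjective operator between Banach spaces whose kernel is infinite-dimensional and satisfies {\rm(B)} or {\rm(C)}. If $\Phi:E\to Y$ satisfies $\Lip(\Phi)\le10^{-5}\sur(Q)$, then there is a homeomorphism $h$ of $E$ with
\[
(Q+\Phi)\circ h=Q .
\]
If $\Phi$ is bounded, one can also achieve $\|h-I\|_\infty\le5\|\Phi\|_\infty/\sur(Q)$.
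\end{theorem}

\begin{corollary}\label{CB}
Let $f$ be a $C^1$ map from an open subset of $E$ into $Y$. Suppose that $Df(a)$ is surjective and that its kernel is infinite-dimensional and satisfies {\rm(B)}. Then there is a homeomorphism $h$ of $E$ with $h(0)=a$ and $f(h(x))=f(a)+Df(a)x$ for $x$ near $0$.
\end{corollary}

\begin{remark}
Condition (B) concerns the kernel alone. It holds for every infinite-dimensional space with a Markushevich basis, hence for the separable, reflexive and weakly compactly generated ones. It also holds for every space of density $\kappa$ that contains $\ell^1(\kappa)$. It can fail under the continuum hypothesis; see \cite{HMVZ}. Condition (C) is what makes Theorem~\ref{TA} unconditional: every nonzero kernel of a surjective orbit operator satisfies it.
\end{remark}

Theorem~\ref{TB} is obtained from the next two propositions. In both, the hypotheses of that theorem are assumed and $F=Q+\Phi$.

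\begin{proposition}\label{PA}
For every continuous $\e:E\to(0,\infty)$ there are continuous maps $f_\alpha:E\to E$, $\alpha<\kappa$, such that $F\circ f_\alpha=F$, $\|f_\alpha(x)-x\|\le\e(x)$, and the family $(f_\alpha(E))_{\alpha<\kappa}$ is discrete.
\end{proposition}

\begin{proposition}\label{PB}
For every $H$-bundle $p:P\to E$ and every $\eta>0$ there is a homeomorphism $p_\infty:P\times H^\N\to E$ with $F(p_\infty(z,w))=F(p(z))$ and $\|p_\infty(z,w)-p(z)\|\le\eta$.
\end{proposition}

\section{Proof of Proposition \ref{PA}}\label{S4}

In this section and the next, the norm of $Y$ is scaled so that $\sur(Q)=1$. Put $\theta=10^{-5}$ and fix $s$ as in (F2). The iteration $x\mapsto x+s(y-F(x))$ multiplies $\|y-F(x)\|$ by at most $2\theta$. It therefore converges, locally uniformly, to a continuous map $R:Y\times E\to E$ with
\begin{equation}\label{ER}
F(R(y,x))=y,\qquad \|R(y,x)-x\|\le3\|y-F(x)\|.
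\end{equation}
If $F(x)=F(x')$, then $[x,x']_t=R(F(x),(1-t)x+tx')$ is a path from $x$ to $x'$ in their common fibre. Since $\|Q(x-x')\|\le\theta\|x-x'\|$, it satisfies $\|[x,x']_t-x\|\le2\|x-x'\|$.

The first lemma proves Theorem~\ref{TB} up to a factor $H$.

\begin{lemma}\label{Lwalk}
There are a space $\mathcal W$ and $H$-bundles $p,q:\mathcal W\to E$ with $F\circ p=Q\circ q$ and $\|p-q\|_\infty\le4\|\Phi\|_\infty$. Consequently, there is a homeomorphism $E\times H\to Y\times H$ whose first coordinate is $(x,\sigma)\mapsto F(x)$, and every fibre of $F$ has density at most $\kappa$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the Banach space of sequences $(k_j)_{j\ge0}$ in $K$ with $\sum2^j\|k_j\|<\infty$. By (F1), it is homeomorphic to $H$. Let $\mathcal W$ consist of the sequences $(x_j)_{j\ge0}$ in $E$ with
\[
Qx_{j+1}=Qx_0-\Phi(x_j)\quad(j\ge0),\qquad \|x_0\|+\sum_j2^j\|x_{j+1}-x_j\|<\infty,
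\]
metrized by the displayed norm. Put $p=\lim x_j$, so that $F(p)=Qx_0$.

Write $x=p$ and $d_j=x_j-x$, and define
\[
k_0=d_0-s(\Phi(x)),\qquad k_{j+1}=d_{j+1}-s\big(\Phi(x)-\Phi(x+d_j)\big).
\]
The equations defining $\mathcal W$ say precisely that all $k_j$ lie in $K$. Conversely, $x$ and $(k_j)\in\Sigma$ determine $(d_j)$ recursively, and $\|d_{j+1}\|\le\|k_{j+1}\|+2\theta\|d_j\|$. This gives a bijection $\mathcal W\to E\times\Sigma$ with first coordinate $p$. In both directions each term depends continuously on the data, and the estimates make the weighted tails uniformly small along convergent sequences. So the bijection is a homeomorphism.

Let $\mu=\|\Phi\|_\infty$. For $b\in E$ and $v\in Y$, put
\[
S(b,v)=(1-t)\big(b+s(v-Qb)\big)+t\,s(v),\qquad t=\min\{1,\|v-Qb\|/\mu\},
\]
with $t=0$ if $\mu\in\{0,\infty\}$. Then $QS(b,v)=v$. If $\|b\|\le4\mu$ and $\|v\|\le\mu$, then
\[
\|S(b,v)\|\le4\mu,\qquad \|S(b,v)-b\|\le8\|v-Qb\|.
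\]
Define $b_0=0$, $b_{j+1}=S(b_j,-\Phi(x_j))$ and $z_j=x_j-b_j$. Then $Qz_j=Qx_0$ for all $j$, and
\[
\|b_{j+1}-b_j\|\le8\theta\|x_j-x_{j-1}\|\qquad(j\ge1).
\]
Conversely, $(z_j)$ determines $(b_j)$ and $(x_j)$ recursively. Since $16\theta<1$, the same reasoning shows that $(x_j)\mapsto(\lim z_j,(z_{j+1}-z_j)_j)$ is a homeomorphism of $\mathcal W$ onto $E\times\Sigma$. Take $q=\lim z_j$; then $\|p-q\|=\lim\|b_j\|\le4\mu$.

The last assertions follow because $x\mapsto(Qx,x-s(Qx))$ is a homeomorphism of $E$ onto $Y\times K$.
\end{proof}

The next lemma selects, continuously, a vector far from a prescribed small set. Its constants do not depend on the order of the cover.

\begin{lemma}\label{Lsel}
Let $W\subseteq W^+$ be closed subspaces of $E$ such that $W^+/W$ is infinite-dimensional and has density $\kappa$. Suppose that each $a\in E$ is given an open neighbourhood $O_a$ and a set $S_a\subseteq E$ of fewer than $\kappa$ points. Then there is a continuous $k:E\to W^+$ with $\|k\|_\infty\le3$ such that each $x$ lies in some $O_a$ with $\dist(k(x),S_a+W)\ge1/3$.
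\end{lemma}

\begin{proof}
For each point of $S_a$ at distance less than $1/3$ from $W^+$, choose a point of $W^+$ within $1/3$ of it. Let $C_a$ be the closed span of $W$ and the chosen points. If $k\in W^+$ and $\dist(k,C_a)>1$, then $\dist(k,S_a+W)\ge1/3$.

Take a locally finite family of continuous functions $t_j:E\to[0,1]$ with $\max_jt_j=1$ and $\{t_j>0\}\subseteq O_{a_j}$. One may assume that the order of the family is bounded on each set $\{t_j>0\}$. To achieve this, intersect the cover with the sets $\{n-1<\nu<n+1\}$, where $\nu$ is a continuous majorant of its order.

For a finite nonempty set $\sigma$ of indices, let $C_\sigma$ be the closed span of the spaces $C_{a_j}$, $j\in\sigma$, and put
\[
D_\sigma=\{x:t_j(x)=1\text{ for all }j\in\sigma\},\qquad
G_\sigma=\{k\in W^+:\|k\|<3,\ \dist(k,C_\sigma)>1\}.
\]
The space $W^+/C_\sigma$ is infinite-dimensional. The quotient map sends $G_\sigma$ onto the open annulus with radii $1$ and $3$; it has convex fibres there, and a continuous section by (F2). Hence $G_\sigma$ is contractible, by (F3).

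The sets $D_\sigma$ form a locally finite closed cover of $E$, with $D_\sigma\cap D_\tau=D_{\sigma\cup\tau}$, and $G_\tau\subseteq G_\sigma$ for $\tau\supseteq\sigma$. For each $\sigma$, the chains of supersets $\tau$ with $D_\tau\ne\emptyset$ have bounded length. Define $k:D_\sigma\to G_\sigma$ by induction on that length, extending it from $\bigcup_{\tau\supsetneq\sigma}D_\tau$ by (F3). The resulting map has the required property.
\end{proof}

The following lemma is the only place where conditions (B) and (C) are used.

\begin{lemma}\label{Lmark}
For every $r>0$ there are continuous maps $k_\alpha:E\to K$, $\alpha<\kappa$, with $\|k_\alpha\|_\infty\le4r$ and the following property. For each $a\in E$ there is a neighbourhood $U$ of $F(a)$ such that at most one $\alpha$ satisfies
\[
\|x+k_\alpha(x)-a\|<r/1200\quad\text{for some }x\in F^{-1}(U).
\]
\end{lemma}

\begin{proof}
After rescaling the norms of $E$ and $Y$, assume that $r=1$. Put $\eta=1/1200$. Let $\mathcal V$ be a locally finite open cover of $Y$ by sets of diameter at most $\eta/4$. By \eqref{ER} and Lemma~\ref{Lwalk}, for each $V\in\mathcal V$ there are points $z_{V,\xi}\in E$, $\xi<\kappa$, whose open $\eta$-balls cover $F^{-1}(\overline V)$. For two pairs $(x,\alpha)$ and $(x',\beta)$, write
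\[
\Delta=x+k_\alpha(x)-x'-k_\beta(x').
\]

\paragraph{Proof under condition (B).}
Split the index set of the biorthogonal system into sets $I_\alpha$ and $I'_\alpha$, $\alpha<\kappa$, each of cardinality $\kappa$. Consider the closed spans
\[
A_\alpha=\Big[e_i:i\in\bigcup_{\beta<\alpha}I_\beta\cup\bigcup_{\beta<\kappa}I'_\beta\Big],\qquad
B_\alpha=\Big[e_i:i\in\bigcup_{\beta>\alpha}I'_\beta\Big].
\]
Let $A_\alpha^+$ and $B_\alpha^+$ be obtained by adding the indices in $I_\alpha$ and in $I'_\alpha$, respectively. Both $A_\alpha^+/A_\alpha$ and $B^+_\alpha/B_\alpha$ contain a biorthogonal system of cardinality $\kappa$, so Lemma~\ref{Lsel} applies to them.

For $x\in F^{-1}(\overline V)$, let $\xi_V(x)$ be the least $\xi$ with $\|x-z_{V,\xi}\|<\eta$. Each $a\in E$ has a neighbourhood $O_a$ such that $x\in O_a\cap F^{-1}(\overline V)$ implies $F(a)\in\overline V$ and $\xi_V(x)\le\xi_V(a)$. Put
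\[
S_a=\{z_{V,\xi}-z_{V,\xi'}:F(a)\in\overline V,\ \xi,\xi'\le\xi_V(a)\}.
\]
Apply Lemma~\ref{Lsel} to $A_\alpha\subseteq A_\alpha^+$ with the sets $100S_a$, and divide the resulting map by $100$; call it $k'_\alpha$. Apply the lemma to $B_\alpha\subseteq B_\alpha^+$ with the sets $S_a$; call the resulting map $k''_\alpha$. Set $k_\alpha=k'_\alpha+k''_\alpha$.

Let $\alpha<\beta$ and $x,x'\in F^{-1}(V)$. If $\xi_V(x)\le\xi_V(x')$, then $x-x'$ is within $2\eta$ of $S_a$ whenever $x'\in O_a$. Since $k_\alpha(x)$ and $k''_\beta(x')$ lie in $A_\beta$,
\[
\|\Delta\|\ge\frac1{300}-2\eta=\frac1{600}.
\]
Otherwise, $x'-x$ is within $2\eta$ of $S_a$ whenever $x\in O_a$. Since $k''_\beta(x')\in B_\alpha$,
\[
\|\Delta\|\ge\frac13-\frac6{100}-2\eta>\frac1{600}.
\]
So any $V\in\mathcal V$ containing $F(a)$ can serve as $U$.

\paragraph{Proof under condition (C).}
Choose continuous $b_V:Y\to[0,1]$, supported in $V$, with $\max_Vb_V=1$. Then choose a locally finite family of continuous functions $t_{V,\xi}:E\to[0,1]$, called \emph{coordinates}, such that
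\[
\max_\xi t_{V,\xi}=b_V\circ F,\qquad t_{V,\xi}(x)>0\ \Longrightarrow\ \|x-z_{V,\xi}\|<\eta .
\]
Let $\nu:E\to[10,\infty)$ be a continuous majorant of the number of nonzero coordinates.

Fix pairwise disjoint open intervals $\Omega_m\subseteq(0,1/2)$, $m\ge1$, with midpoints $\gamma_m$. Let $\chi_m:[0,1]\to[0,1]$ be continuous, equal to $0$ at $\gamma_m$ and to $1$ outside $\Omega_m$. Put
\begin{align*}
\sigma_m(x)&=\{(V,\xi):t_{V,\xi}(x)>\gamma_m\},\\
w_m(x)&=\max\big\{0,\min\{1,\,m-\nu(x),\,10\nu(x)-m\}\big\}\prod_{V,\xi}\chi_m(t_{V,\xi}(x)).
\end{align*}
The function $w_m$ is continuous and vanishes unless $\nu(x)<m<10\nu(x)$. The finite set $\sigma_m(x)$ is locally constant where $w_m>0$. Call $m$ \emph{full at $x$} if $\nu(x)+1\le m\le10\nu(x)-1$ and no coordinate of $x$ lies in $\Omega_m$; then $w_m(x)=1$. As the intervals are disjoint, at most $\nu(x)$ integers in that range fail to be full at $x$.

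Consider the pairs $(\sigma,\alpha)$, where $\sigma$ is a finite nonempty set of indices $(V,\xi)$ and $\alpha<\kappa$. The \emph{base} of such a pair is the set of the $V$ occurring in $\sigma$. Its \emph{rank} is the maximum of $\alpha$ and the $\xi$ occurring in $\sigma$. Well-order the pairs with a given base so that the rank is non-decreasing; each has fewer than $\kappa$ predecessors. Along this order, choose $e_m(\sigma,\alpha)\in N_m$ such that
\begin{equation}\label{Efar}
|e_m(\sigma,\alpha)-e'+z_{V,\xi}-z_{V,\xi'}|_m\ge\frac16
\end{equation}
whenever $V$ is in the base, $\xi$ and $\xi'$ are at most the rank, and $e'$ is either $0$ or the element of $N_m$ chosen for a predecessor. This is possible because there are fewer than $\kappa$ conditions and each excludes at most one element of $N_m$. Define
\[
k_\alpha(x)=\sum_mw_m(x)\,e_m(\sigma_m(x),\alpha).
\]
This map is continuous, and $\|k_\alpha\|_\infty\le2$.

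Fix $a\in E$ and $V\in\mathcal V$ with $b_V(F(a))=1$. Consider the pairs $(x,\alpha)$ with $b_V(F(x))>1/2$ and $\|x+k_\alpha(x)-a\|<1/20$. Let $(x,\alpha)$ and $(x',\beta)$ be two of them, so that $\|\Delta\|<1/10$, and suppose that $\nu(x)\le\nu(x')$. Choose $\xi,\xi'$ with $t_{V,\xi}(x)>1/2$ and $t_{V,\xi'}(x')>1/2$. Then $(V,\xi)\in\sigma_m(x)$ and $(V,\xi')\in\sigma_m(x')$ for all $m$.

Suppose first that $\nu(x')>3\nu(x)$. By counting, some $m\le3\nu(x)$ is full at $x$, and $w_m(x')=0$. Likewise, some $m'\ge10\nu(x)$ is full at $x'$, and $w_{m'}(x)=0$. If $\xi'\le\xi$, then \eqref{Efar} with $e'=0$ gives
\begin{equation}\label{Econtra}
|\Delta|_m\ge\frac16-2\eta-\frac2{100}>\frac1{10},
\end{equation}
a contradiction. If $\xi\le\xi'$, the same contradiction is obtained with $m'$. Hence $\nu(x')\le3\nu(x)$. In particular, $\nu$ is bounded by some $\nu_0$ on all the pairs under consideration.

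Let $U\subseteq\{b_V>1/2\}$ be a neighbourhood of $F(a)$ on which every $b_{V'}$ oscillates by less than the length of each $\Omega_m$ with $m\le10\nu_0$. Suppose that $F(x),F(x')\in U$ and $\alpha\ne\beta$. The interval $[\nu(x')+1,10\nu(x)-1]$ contains more than $4\nu(x)\ge\nu(x)+\nu(x')$ integers, so some $m$ is full at both points. For each $V'$, the numbers $b_{V'}(F(x))$ and $b_{V'}(F(x'))$ lie outside $\Omega_m$, hence on the same side of it. Therefore $(\sigma_m(x),\alpha)$ and $(\sigma_m(x'),\beta)$ are distinct pairs with the same base. The later one has rank at least $\max\{\xi,\xi'\}$, and \eqref{Efar} for that pair gives \eqref{Econtra} again. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
For $r>0$, put $f^r_\alpha(x)=R(F(x),x+k_\alpha(x))$, with $k_\alpha$ from Lemma~\ref{Lmark}. By \eqref{ER}, this point is within $12\theta r<r/2400$ of $x+k_\alpha(x)$. Thus $f^r_\alpha$ preserves $F$ and moves points by at most $5r$. The conclusion of Lemma~\ref{Lmark} holds for $f^r_\alpha(x)$ in place of $x+k_\alpha(x)$, with radius $r/2400$.

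After decreasing $\e$, assume that $\Lip(\e)\le1/10$, and put $\lambda=-\log_2\e$. Let $\psi:\R\to[0,1]$ be continuous, equal to $1$ on $[-3,3]$ and to $0$ outside $(-4,4)$. Set $r_n=2^{-4n-10}$ for even $n$ and $r_n=2^{-4n-40}$ for odd $n$. Given $x$, choose an even $n$ and an odd $n'$ such that $4n$ and $4n'$ are within $4$ of $\lambda(x)$, and define
\[
x'=[x,f^{r_n}_\alpha(x)]_{\psi(\lambda(x)-4n)},\qquad
f_\alpha(x)=[x',f^{r_{n'}}_\alpha(x')]_{\psi(\lambda(x)-4n')}.
\]
The choices are ambiguous only where $\psi$ vanishes, so $f_\alpha$ is continuous. The two moves have sizes at most $\e(x)/4$ and $2^{-32}\e(x)$.

Fix $a\in E$ and an integer $j$ with $|\lambda(a)-4j|\le2$. If $\|f_\alpha(x)-a\|\le\e(a)/10$, then $|\lambda(x)-\lambda(a)|\le1$, so the move of index $j$ is performed in full. If $j$ is odd, then $f_\alpha(x)=f^{r_j}_\alpha(x')$. If $j$ is even, then
\[
\|f_\alpha(x)-f_\alpha^{r_j}(x)\|\le2^{-19}r_j<r_j/4800 .
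\]
In either case, a sufficiently small neighbourhood of $a$ meets at most one of the sets $f_\alpha(E)$.
\end{proof}

\section{Proof of Proposition \ref{PB} and Theorem \ref{TB}}\label{S5}

The space $E$ is regarded as a space over $Y$ by means of $F$, and an $H$-bundle $p:P\to E$ by means of $F\circ p$. A map is \emph{over $Y$} if it commutes with these projections. By Lemma~\ref{Lwalk}, the space $L=E\times H$ can be identified over $Y$ with $Y\times H$. This identification is fixed. It is used to add a vector of $H$ to a point of $L$, and to measure distances inside the fibres over $Y$. The projection $L\to E$ is denoted by $p$.

The proof is divided into four lemmas.

\begin{lemma}\label{Lemb}
Given a metric $\rho$ on $E$ and $\delta>0$, there are a closed embedding $u:L\to E$ and a continuous map $\omega:E\times[0,1]\to E$, both over $Y$, such that $\rho(u,p)\le\delta$, $\|\omega(x,t)-x\|\le t$, and the closure of $\omega(E\times[t,1])$ misses $u(L)$ for every $t>0$.
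\end{lemma}

\begin{proof}
Let $Z$ be a metric space, $f:Z\to E$ a continuous map, and $(Z_\alpha)$ a discrete family of at most $\kappa$ closed sets. Choose a discrete family of open sets $G_\alpha\supseteq Z_\alpha$, and Urysohn functions $\psi_\alpha$ equal to $1$ on $Z_\alpha$ and supported in $G_\alpha$. Replace $f$ on $G_\alpha$ by $[f,f_\alpha\circ f]_{\psi_\alpha}$, with $f_\alpha$ from Proposition~\ref{PA}. This makes the images of the sets $Z_\alpha$ discrete and does not alter $F\circ f$. The change can be made arbitrarily small in any metric on $E$, and can be confined to any neighbourhood of $\bigcup Z_\alpha$.

Let $Z$ be the disjoint union of $L$ and $E\times(0,1]$, and let $g_0:Z\to E$ be the projection on each part. By (F1), identify $L$ over $Y$ with $Y\times J^\N$. Consider the following countably many discrete families in $Z$.
\begin{itemize}
\item For $j\in\N$ and rationals $0<c<c'\le1$: the set where the $j$th hedgehog coordinate has height at most $c$, together with the $\kappa$ sets where it has height at least $c'$ on a given spine.
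\item For $n\in\N$: the pair consisting of $L$ and $E\times[1/n,1]$.
\end{itemize}
Enumerate them so that the $m$th family lies in $L\cup(E\times[1/m,1])$.

Assume that $\delta\le1$, and put $\rho_1=\rho$. Obtain $g_m$ from $g_{m-1}$ by making the images of the $m$th family discrete, through a change of size at most $\delta2^{-m-2}/m$ in $\rho_m$ that is confined to $L\cup(E\times(1/(2m),1])$. Then choose $\rho_{m+1}\ge\rho_m$ whose unit balls meet at most one of these images.

The maps $g_m$ converge uniformly to a map $g$, under which all the families have discrete images. Let $u$ and $\omega$ be the two restrictions of $g$, and put $\omega(x,0)=x$. The estimates follow by summation, and the second kind of family gives the disjointness assertion.

Suppose that $u(z_i)$ converges. Then the $Y$-coordinates of $z_i$ converge. Two points of $J$ at distance at least $\eta$ lie in different members of one of finitely many families of the first kind, the finite list depending only on $\eta$. Hence each hedgehog coordinate of $(z_i)$ is a Cauchy sequence, and $(z_i)$ converges. It follows that $u$ is a closed embedding.
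\end{proof}

\begin{lemma}\label{Lmove}
Let $Z$ be a metric space, and let $\gamma:Z\times[0,1]\to L$ be continuous, with each path $\gamma(z,\cdot)$ contained in one fibre $L_z$ over $Y$. Given $\rho$ and $\delta>0$, there are homeomorphisms $g_z$ of $L_z$, with $g_z^{\pm1}(\ell)$ jointly continuous in $(z,\ell)$, such that:
\begin{enumerate}
\item $g_z(\gamma(z,0))=\gamma(z,1)$, and $g_z$ is the identity if the path is constant;
\item if $g_z(\ell)\ne\ell$, then $p(\ell)$ and $p(g_z(\ell))$ are within $\delta$ of the set $p(\gamma(z,[0,1]))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a continuous $r>0$ on $Z$ such that, for each $t$, the map $p$ sends the $r(z)$-ball of $L_z$ about $\gamma(z,t)$ into the $\delta$-ball about $p(\gamma(z,t))$. Choose a continuous $N\ge1$ such that $\gamma(z,\cdot)$ oscillates by at most $r(z)/2$ on intervals of length $1/N(z)$. Put $c_i=\gamma(z,\min\{1,i/N(z)\})$. Let $g_z$ be the composition, for $i=0,1,\dots$ in this order, of the maps
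\[
\ell\longmapsto\ell+\max\{0,1-\|\ell-c_i\|/r(z)\}\,(c_{i+1}-c_i).
\]
Locally in $z$, only finitely many of them differ from the identity. Each is the identity plus a $1/2$-Lipschitz map, so it is a homeomorphism whose inverse depends continuously on $z$. It sends $c_i$ to $c_{i+1}$ and is supported in the $r(z)$-ball about $c_i$. Both assertions follow.
\end{proof}

The next lemma modifies the projection so that it becomes one-to-one over the image of $u$.

\begin{lemma}\label{Lone}
Let $D=u(L)$ and $\omega$ be as in Lemma~\ref{Lemb}, and put $Z_0=D\times\{0\}$. Given $\rho$ and $\delta>0$, there is a continuous map $p':E\times H\to E$ over $Y$ such that:
\begin{enumerate}
\item $\rho(p',p)\le\delta$, and $p'=p$ on $Z_0$;
\item if $p'(m_j)\to x\in D$, then $m_j\to(x,0)$;
\item the map $(m,w)\mapsto p'(m)$ on $(E\times H)\times H^\N$ is an $H$-bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
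The following claim is established first.

\smallskip
\emph{Given open sets $O\supseteq Z_0$ and $N\supseteq D$, and $\delta'>0$, there is a homeomorphism $k$ of $E\times H$ over $Y$ that fixes $Z_0$ and every point outside $N\times H$, satisfies $\rho(p\circ k,p)\le\delta'$, and has $k^{-1}(N'\times H)\subseteq O$ for some open $N'\supseteq D$.}
\smallskip

Choose an open $G\supseteq D$ with $\overline G\subseteq N$ and $\overline G\times\{0\}\subseteq O$. For the proof of the claim, enlarge $\rho$ so that $\rho(D,E\setminus G)\ge1$, and assume that $\delta'<1/4$. Take a continuous $\tau:E\to[0,1]$ that is positive on $D$, vanishes where $\rho(\cdot,D)\ge1/4$, and is so small that $\rho(\omega(x,t),x)\le\delta'/6$ for $t\le\tau(x)$.

The closure $C$ of $\{\omega(x,\tau(x)):x\in E\}$ misses $D$. Indeed, if $\omega(x_i,\tau(x_i))\to x\in D$, then $\tau(x_i)\to0$ by Lemma~\ref{Lemb}. Hence $x_i\to x$ and $\tau(x)=0$, which is impossible.

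Identify the factor $H$ with $H^3$ by a homeomorphism that sends $0$ to $(0,0,e)$, where $\|e\|=1$. Let $o\in H$ correspond to $(0,0,0)$. Points of $E\times H$ become triples $(\ell,w,v)\in L\times H\times H$. Use $z=\ell+w\in L$ as a coordinate in place of $w$. For $z=(x,\sigma)\in E\times H$, consider the path
\[
t\longmapsto\big(\omega(x,t\,\tau(x)\max\{0,1-\|v\|\}),\sigma\big).
\]
Lemma~\ref{Lmove}, with parameter $(z,v)$ and tolerance $\delta'/3$, gives a homeomorphism
\[
\Lambda(\ell,z,v)=(g_{z,v}(\ell),z,v).
\]
It fixes $E\times\{0\}$ and every point outside $G\times H$, and it moves the $E$-coordinate by at most $\delta'$. Moreover, $p(\Lambda(x,o))\in C$ for all $x$. Choose an open $N'\supseteq D$, within distance $1/2$ of $D$, whose closure misses $C$. Then
\[
\mathcal O=\{m:p(\Lambda(m))\notin\overline{N'}\}
\]
is a neighbourhood of $E\times\{o\}$.

By (F1), the factor $H$ can also be viewed as a sphere with poles $0$ and $o$. Dilations in stereographic coordinates give a flow $(\varphi_t)$ that fixes both poles. For all large $t$, it carries the complement of any given neighbourhood of $0$ into any given neighbourhood of $o$. Hence there is a continuous $t:E\to[0,\infty)$, vanishing outside $N$, such that $\Gamma(x,\sigma)=(x,\varphi_{t(x)}(\sigma))$ maps $(\overline G\times H)\setminus O$ into $\mathcal O$. Put $k=\Lambda\circ\Gamma$. If $p(k(m))\in N'$, then $p(m)\in G$ and $\Gamma(m)\notin\mathcal O$, so $m\in O$. This proves the claim.

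\smallskip
Now construct homeomorphisms $K_i=k_i\circ\dots\circ k_1$ and decreasing open sets $N_i\supseteq D$, starting from $K_0=I$ and $N_1=E$. Put
\[
O_i=\big\{m=(x,\sigma):\ \|\sigma\|,\ \rho(x,D),\ \rho(p(K_{i-1}(m)),x)\text{ are all less than }1/i\big\}.
\]
Apply the claim to $K_{i-1}(O_i)$, $N_i$ and $2^{-i}\delta$. This gives $k_i$ and an open set $N_{i+1}\subseteq N_i$, which may be taken within $1/i$ of $D$, with
\[
K_i^{-1}(N_{i+1}\times H)\subseteq O_i .
\]
All later $k_j$ are supported in $N_{i+1}\times H$. So the sequence $K_i$ is locally eventually constant off $Z_0$, and the sequence $K_i^{-1}$ is locally eventually constant off $D\times H$. The limit is a homeomorphism
\[
K_\infty:(E\times H)\setminus Z_0\longrightarrow(E\setminus D)\times H .
\]
The maps $p\circ K_i$ converge uniformly to a map $p'$ satisfying (1), and $p'^{-1}(N_{i+1})\subseteq O_i$. On $O_i$ one has $\rho(p',p)\le1/i+2^{1-i}\delta$. This gives (2).

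For (3), let $n\ge1$ and $0\le t\le1$. Put $c=\cos(\pi t/2)$, $c'=\sin(\pi t/2)$ and $v'=(-1)^nv$, and define $U_{n+t}:H\times H^\N\to H^\N$ by
\[
U_{n+t}(v,w)=(w_1,\dots,w_{n-1},\ cv'+c'w_n,\ cw_n-c'v',\ w_{n+1},\dots).
\]
These homeomorphisms and their inverses are jointly continuous in the parameter. Send $(m,w)$ to $(p'(m),w)$ if $m\in Z_0$. If $K_\infty(m)=(x,v)$, send it to $(x,U_{1+1/\rho(x,D)}(v,w))$. This is a bijection onto $E\times H^\N$ and a homeomorphism away from $D$. As $x$ approaches $D$, more and more coordinates of $w$ are left unchanged. Together with (2), this shows that the bijection and its inverse are continuous over $D$ as well.
\end{proof}

\begin{lemma}\label{Lthin}
Let $p:P\to E$ be an $H$-bundle, $d$ a compatible metric on $P$, $\rho$ a metric on $E$, and $\delta,\eta>0$. There is an $H$-bundle $\tilde p:P\times H\to E$ over $Y$ with $\rho(\tilde p(z,w),p(z))\le\delta$ such that every point of $E$ has a neighbourhood whose preimage under $\tilde p$ projects onto a subset of $P$ of diameter at most $\eta$.
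\end{lemma}

\begin{proof}
Assume that $P=L$ and $\delta\le1$. For $\ell=(x,\sigma)\in E\times H$ and $t\in[0,1]$, write $t\ell=(x,t\sigma)$. Enlarge $\rho$ so that $d((x,0),(x',0))\le\eta\rho(x,x')/10$.

By Lemma~\ref{Lemb}, choose $u$ so close to $p$ that all the paths $[p(z),u(z)]_t$ have $\rho$-diameter at most $\delta/6$. Apply Lemma~\ref{Lmove}, with tolerance $\delta/6$, to the paths $t\mapsto([x,u(z)]_t,\sigma)$, where $z=(x,\sigma)\in L$. In the coordinates $(\ell,z)$ on $P\times H$, with $z=\ell+w$, the map $(\ell,z)\mapsto(g_z(\ell),z)$ is a homeomorphism. Therefore
\[
p_1(\ell,w)=p(g_{\ell+w}(\ell))
\]
is an $H$-bundle. It is within $\delta/2$ of $p(\ell)$, and $p_1(\ell,0)=u(\ell)$. So $P\times\{0\}$ is a continuous section of $p_1$ over the closed set $D=u(P)$. Extend this section by (F3) and translate it to the zero section.

Lemma~\ref{Lone} now gives $p':P\times H\to E$, within $\delta$ of $p(\ell)$, which becomes an $H$-bundle after multiplication by $H^\N$. It satisfies $p'(\ell,0)=u(\ell)$, and
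\begin{equation}\label{Eone}
p'(m_j)\to u(\ell)\quad\Longrightarrow\quad m_j\to(\ell,0).
\end{equation}

Choose a continuous $\gamma:P\to(0,1)$ such that $d(t\ell,t'\ell)\le\eta/10$ whenever $|t-t'|\le4\gamma(\ell)$. Choose an open cover $\mathcal U$ of $P$ such that any $\ell,\ell'$ in a common member satisfy
\[
\sup_td(t\ell,t\ell')\le\eta/10,\qquad|\log\gamma(\ell)-\log\gamma(\ell')|\le\gamma(\ell).
\]
Let $N_1$ be the open set of points having a neighbourhood whose preimage under $p'$ projects into a member of $\mathcal U$. It contains $D$, by \eqref{Eone}. Using the continuity of $p'$ and \eqref{Eone} alternately, choose continuous functions $r_i:P\to(0,1/i)$ with $r_{i+1}<r_i$, and open sets $N_{i+1}\supseteq D$ within $1/i$ of $D$ with $\overline{N_{i+1}}\subseteq N_i$, such that
\[
p'^{-1}(\overline{N_{i+1}})\subseteq\{\|w\|<r_i(\ell)\},\qquad
\{\|w\|\le r_i(\ell)\}\subseteq p'^{-1}(N_i).
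\]
Let $\nu(\ell,w)$ equal $i$ when $\|w\|=r_i(\ell)$, and let it be affine in $\|w\|$ between these values. Put $\nu=r_1(\ell)/\|w\|$ when $\|w\|\ge r_1(\ell)$, and $\nu(\ell,0)=\infty$. Then
\begin{equation}\label{Elevel}
p'(m)\in N_{i+1}\ \Rightarrow\ \nu(m)>i,\qquad p'(m)\notin N_i\ \Rightarrow\ \nu(m)<i .
\end{equation}
Define
\[
\lambda=\frac{\nu\gamma}{1+\nu\gamma},\qquad \tilde w=\frac{w}{\|w\|\nu\gamma},\qquad \Psi(\ell,w)=(\lambda\ell,\tilde w),
\]
with $\lambda=1$ and $\tilde w=0$ when $w=0$. The change $w\mapsto\tilde w$ is a radial homeomorphism depending continuously on $\ell$, and $\lambda=1/(1+\|\tilde w\|)$. So $\Psi$ is a homeomorphism of $P\times H$ that preserves $p(\ell)$.

It remains to find, for each $x\in E$, a neighbourhood on whose preimage under $p'$ the values of $\lambda\ell$ have diameter at most $\eta$. There are three cases.
\begin{itemize}
\item If $x\in D$, this follows from \eqref{Eone} and continuity.
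\item If $x\notin\overline{N_2}$, take the unit ball about $x$ minus $\overline{N_2}$. On its preimage $\nu<2$, so $\lambda\le2\gamma$. Hence $\lambda\ell$ is within $\eta/10$ of $(p(\ell),0)$, which is within $\eta/5$ of $(x,0)$.
\item Otherwise, $x\in\overline{N_i}\setminus\overline{N_{i+1}}$ for some $i\ge2$. Take a neighbourhood inside $N_{i-1}\setminus\overline{N_{i+1}}$ whose preimage projects into a member of $\mathcal U$. By \eqref{Elevel}, $i-2<\nu<i+1$ on that preimage. For two of its points, $|\lambda-\lambda'|\le3\gamma(\ell)+\gamma(\ell)/4$, and so $d(\lambda\ell,\lambda'\ell')\le\eta/5$.
\end{itemize}
Take for $\tilde p$ the map $p'\circ\Psi^{-1}$, regarded as a map on $P\times H\times H^\N$, and identify $H\times H^\N$ with $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PB}]
Assume that $\eta\le1$. Fix a complete metric $d_0$ on $P$. Give $P\times H^\N$ and the spaces $P_k=P\times H^k$ the metric $d_0+\sum_i2^{-i}\min\{1,\|w_i-w_i'\|\}$. Start with $p_0=p$ and the norm metric $\rho_0$.

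Given an $H$-bundle $p_k:P_k\to E$ and a metric $\rho_k$, Lemma~\ref{Lthin} provides an $H$-bundle $p_{k+1}:P_{k+1}\to E$ over $Y$ within $2^{-k-1}\eta$ of $p_k$ in $\rho_k$. Together with (F4), it also provides $\rho_{k+1}\ge\rho_k$ such that the preimage under $p_{k+1}$ of each unit ball projects to a set of diameter at most $2^{-k}$ in $P_k$.

Regarded as maps on $P\times H^\N$, the $p_k$ converge uniformly to a continuous map $p_\infty$ over $Y$, with $\rho_k(p_\infty,p_k)\le2^{-k}\eta$. Since every $p_k$ is onto, $p_\infty$ has dense image. The preimage under $p_\infty$ of a $\rho_{k+1}$-ball of radius $1/2$ has diameter at most $2^{1-k}$. Hence, whenever $p_\infty(z_i)$ converges, $(z_i)$ is a Cauchy sequence and converges. So $p_\infty$ is a closed embedding with dense image, that is, a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Assume that $\Phi\ne0$, and let $\eta=\min\{1,\|\Phi\|_\infty/2\}$. Take $p,q:\mathcal W\to E$ from Lemma~\ref{Lwalk}. Apply Proposition~\ref{PB} to $p$ with the map $F$, and to $q$ with the map $Q$, which is the case of the zero perturbation. This gives homeomorphisms $p_\infty,q_\infty:\mathcal W\times H^\N\to E$ with
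\[
F\circ p_\infty=Q\circ q_\infty,\qquad\|p_\infty-q_\infty\|_\infty\le5\|\Phi\|_\infty .
\]
Put $h=p_\infty\circ q_\infty^{-1}$.
\end{proof}

\section{Proofs of Theorem \ref{TA} and Corollaries \ref{CA} and \ref{CB}}\label{S6}

The link with dynamics is that a bounded orbit can be copied into infinitely many disjoint sets of times, each copy retaining its norm.

\begin{lemma}\label{Lorb}
Let $T\in\mathcal{GL}(\B)$ have the shadowing property. If $K=\ker L_T$ is nonzero, then it is infinite-dimensional and satisfies {\rm(C)} in $E=\ell^\infty(\Z,\B)$.
\end{lemma}

\begin{proof}
Put $c=\sur(L_T)$, which is positive by Theorem~\ref{Tknown}. For $m,j\ge1$, choose integers $R_{m,j}\ge\max\{j,400\cdot2^m/c\}$ and pairwise disjoint intervals $I_{m,j}\subseteq\Z$ with radii $2R_{m,j}$ and centres $n_{m,j}$. Define
\[
|x|_m=\sup\Big\{\|x_n\|:n\in\bigcup_jI_{m,j}\Big\}.
\]
Let $v\in K$ with $\|v\|\le1$. Let $v^m$ vanish outside $\bigcup_jI_{m,j}$, and put
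\[
v^m_n=\min\Big\{1,\,2-\frac{|n-n_{m,j}|}{R_{m,j}}\Big\}\,v_{n-n_{m,j}}\qquad(n\in I_{m,j}).
\]
Since $v$ is an orbit, $\|L_Tv^m\|\le2^{-m}c/400$. So there is $e_m(v)\in K$ with
\[
\|e_m(v)-v^m\|\le2^{-m}/200 .
\]
The sequences $v^m$ have disjoint supports for different $m$, which gives the two upper bounds in (C). Since $R_{m,j}\to\infty$ as $j\to\infty$, one has $|v^m|_m=\|v\|$ and $|v^m-v'^m|_m=\|v-v'\|$.

For a unit vector $v$, the bounded sequence $(e_m(v))_m$ is $1/2$-separated, so $K$ is infinite-dimensional. By Riesz's lemma and transfinite induction, the unit ball of $K$ contains a $1/2$-separated set $N$ whose cardinality is the density of $K$. The sets $N_m=e_m(N)$ then satisfy (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Assume that $T$ has the shadowing property. Let $\delta$ be as in the statement, and let $\phi_n\in\mathfrak{Lip}_\delta(\B)$. The cosets of $E=\ell^\infty(\Z,\B)$ are open and closed in $\B^\Z$, so it suffices to define the homeomorphism on each coset $a+E$. Put
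\[
\Phi(x)=\big(-\phi_n(a_n+x_n)\big)_{n\in\Z}\qquad(x\in E).
\]
Then $\Lip(\Phi)\le\delta$ and $\|\Phi\|_\infty\le\delta$.

There is a homeomorphism $h$ of $E$ with $(L_T+\Phi)\circ h=L_T$ and $\|h-I\|_\infty\le\e$. If $\ker L_T\ne\{0\}$, this follows from Lemma~\ref{Lorb} and Theorem~\ref{TB}. If $\ker L_T=\{0\}$, take $h=(I+L_T^{-1}\Phi)^{-1}$, which exists by the contraction principle. The map $a+x\mapsto a+h(x)$ has the properties required in Definition~\ref{Dstab}.

Conversely, assume that $T$ has structurally stable pseudo-orbits, and let $\delta$ correspond to $\e=1$. Given $y\in E$ with $\|y\|\le\delta$, let $\phi_n$ be the constant map with value $y_n$. The image $\hat x$ of the zero sequence is bounded and satisfies $L_T\hat x=y$. Thus $L_T$ is surjective, and Theorem~\ref{Tknown} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CA}]
Let $\B_0$ be the space of vectors with bounded orbit, and put
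\[
\mathcal N=\bigcup_{n\ge1}(T^n-I)^{-1}(\B_0).
\]
This is an invariant linear subspace. The closed convex symmetric sets $\{x:\sup_n\|T^nx\|\le j\}$ have empty interior. Otherwise $T$ and $T^{-1}$ would be power bounded, so the spectrum would lie in the unit circle. This contradicts Theorem~\ref{Tknown}, because $T-\lambda I$ is not surjective at boundary points of the spectrum. Each $T^n-I$ is surjective, hence open, so $\mathcal N$ is meagre.

Take $\delta$ from Theorem~\ref{TA}, decreased so that $\delta\|T^{-1}\|<1$; then $g$ is a bijection. With $\phi_n=\phi$, the homeomorphism of Definition~\ref{Dstab} maps the orbits of $T$ onto those of $g$. Evaluation at time $0$ gives a homeomorphism $h:(\B,d_T)\to(\B,d_g)$ satisfying the first assertion.

The cosets $C$ of $\B_0$ are open for $d_T$. The set $h(C)$ consists of the points whose $g$-orbit stays at a bounded distance from the $T$-orbits in $C$, so $g(h(C))=h(TC)$. The cosets outside $\mathcal N$ are exactly those that are not periodic under $T$. Choose one coset $C$ in each $T$-orbit of such cosets, and redefine $h$ on $T^nC$ as $g^n\circ h\circ T^{-n}$. Since $T$ and $g$ are isometries for $d_T$ and $d_g$, the new map is still a homeomorphism. It satisfies both assertions.
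\end{proof}

\begin{proof}[Proof of Corollary \ref{CB}]
Put $Q=Df(a)$, and let $\pi$ be the radial retraction onto a ball about $0$; it is $2$-Lipschitz. If the ball is small enough, Theorem~\ref{TB} applies to
\[
\Phi(x)=f(a+\pi(x))-f(a)-Q\pi(x).
\]
Let $h_0$ be the resulting homeomorphism. Then $k=h_0^{-1}(0)$ lies in $\ker Q$, and $h(x)=a+h_0(x+k)$ has the stated properties.
\end{proof}

\end{document}
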